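# Two-soliton dynamic structure factor of the one-dimensional SU(N) Heisenberg antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact 2-spinon dynamic structure factor of the $S=1/2$ Heisenberg chain at $T=0$ is extended, by the vertex operator method, to the SU($N$) chain for every $N$. There are $\lfloor N/2\rfloor$ two-soliton continua. The transition rate of each is a finite product of Barnes $G$ functions with known normalization. The exponents, logarithmic corrections and amplitudes of the threshold singularities follow in closed form. For every $N\ge3$ the structure factor diverges as an inverse square root along an upper spectral boundary, where the $N=2$ result vanishes. The continuum of the fundamental soliton and its conjugate carries the fraction $1-2/N+O(N^{-2})$ of both the total intensity and the first frequency moment.

## I. Introduction

The spectrum of the SU($N$) Heisenberg antiferromagnet

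$$H=\sum_l\sum_A T_l^AT_{l+1}^A=\frac12\sum_l\Big(P_{l,l+1}-\frac1N\Big)\tag{1.1}$$

has been known since Sutherland's work of 1975 [1]. Here $P$ is the exchange operator and the $T^A$ are the fundamental generators, with $\mathrm{tr}\,T^AT^B=\delta_{AB}/2$. The cases $N=2,3,4$ are the $S=1/2$ chain, an integrable spin-1 chain, and the symmetric spin-orbital chain. Much less is known about the dynamic structure factor

$$S(q,\omega)=\sum_n e^{iqn}\int_{-\infty}^{\infty}dt\,e^{i\omega t}\langle T_l^A(t)T_{l+n}^A\rangle\qquad(\text{no sum over }A).\tag{1.2}$$

For $N=2$, Bougourzi, Couture and Kacir [2] derived the 2-spinon part from the vertex operator theory of Jimbo and Miwa [3]. Karbach, Müller and Bougourzi [4] determined its singularities and found that it holds 72.89% of the intensity. Later work added four spinons [5], exchange anisotropy [6], and a Bethe-ansatz derivation [7]. McCulloch and Osborne [8] have recently corrected the 4-spinon weight and included six spinons.

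For $N\ge3$ the spectral weight has been studied numerically [9], and exact results exist for inverse-square exchange [10]. To our knowledge, no part of (1.2) has been obtained exactly for (1.1). Here we obtain the whole two-particle part for all $N$. At $N=2$ we recover Refs. [2,4] and add nothing to the multi-spinon results.

The elementary excitations are solitons of rank $a=1,\dots,N-1$, which transform in the antisymmetric representations $\Lambda^a$. With $\gamma_a=\pi a/N$ and $v=\pi/N$, their energies are [1]

$$\varepsilon_a(p)=v\,\frac{\cos(\gamma_a-p)-\cos\gamma_a}{\sin\gamma_a},\qquad 0<p<2\gamma_a.\tag{1.3}$$

The rapidity $\theta$ is defined by

$$e^\theta=\frac{\sin(p/2)}{\sin(\gamma_a-p/2)},\qquad p'\equiv\frac{dp}{d\theta}=\frac{\sin\gamma_a}{\cosh\theta+\cos\gamma_a}=\frac{\varepsilon_a}{v}.\tag{1.4}$$

Two solitons can form the adjoint representation only if their ranks are $a$ and $N-a$. Take $a\le N/2$, and write $\gamma=\gamma_a$, $q=p_1+p_2$, $\theta=\theta_1-\theta_2$ and $\varphi=\gamma+(p_2-p_1)/2$. The addition formulas give

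$$\omega=\Omega(q)\sin\varphi,\qquad \Omega(q)=\frac{2v}{\sin\gamma}\sin\frac q2,\tag{1.5}$$

$$\tanh\frac\theta2=\frac{\cos\varphi-\cos\gamma\cos(q/2)}{\sin\gamma\,\sin(q/2)},\qquad p_1'p_2'\cosh^2\frac\theta2=\sin^2\frac q2.\tag{1.6}$$

For $0<q<2\pi$ and $0<\omega<\Omega(q)$, let $\theta_\pm$ be given by (1.6) with $\cos\varphi=\pm\sqrt{1-\omega^2/\Omega^2}$. As for $N=2$ [4,11], each continuum contributes a transition rate times a density of states:

$$S^{(2)}=\sum_{a=1}^{\lfloor N/2\rfloor}S_a,\qquad S_a(q,\omega)=\sum_{\theta_\pm\ \mathrm{real}}\frac{M_a(\theta_\pm)}{\sqrt{\Omega^2(q)-\omega^2}}.\tag{1.7}$$

Our main result is

$$M_a(\theta)=d_a|F_a(\theta)|^2,\qquad d_a=\frac{1}{2(1+\delta_{2a,N})}\binom{N-2}{a-1},\tag{1.8}$$

$$F_a(\theta)=\frac{\prod_{m=1}^{a}B(1-m/N)}{B(1)\prod_{m=1}^{a-1}B(m/N)},\qquad B(s)=\frac{G(s+y)G(s-y)}{G(s)^2},\qquad y=\frac12+\frac{i\theta}{2\pi}.\tag{1.9}$$

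Here $G$ is the Barnes function, with $G(s+1)=\Gamma(s)G(s)$ and $G(1)=1$.

## II. Vertex operators

The chain (1.1) is the limit $x\to1$ of a gapped chain with $U_x(\widehat{sl}_N)$ symmetry. The method of Ref. [3] identifies half of that chain with a level-one module and takes the limit at fixed rapidities. The $N$ ground states then merge into one SU($N$)-invariant state. This identification and limit are the standard hypotheses behind the $N=2$ result. We adopt them without proof and use the word "exact" in the same sense.

The construction for general $N$ is due to Date and Okado [12] and Koyama [13]. Its formulas are algebraic in $x$. We take $0<x<1$ and number the flavors in the order opposite to Ref. [13]. The fundamental weights are $\lambda_a$ and the simple roots are $\alpha_j$. We need three facts.

**(a) Traces.** The two-soliton form factor of a local operator $O$ is a normalized trace of $O\Psi_a(\theta_1)\Psi_{N-a}(\theta_2)$, where $\Psi_a$ is the type II vertex operator of rank $a$. A boson of mode number $k$ has weight $x^{2Nk}$ in the trace. Shifting $\theta_2$ by $-i\pi$ turns the second soliton into an outgoing soliton of rank $a$.

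**(b) Free bosons** (Theorems 2.4, 3.3 and 3.4 of Ref. [13]). The matrix unit $E_{N1}$ on one site is proportional to $U_{N-1}(2\pi i)U_1(i\pi)$, where $U_b$ is a boson exponential of weight $-\lambda_b$. The origin of rapidity is chosen so that exchanging $U_{N-1}$ with $\Psi_a$ gives the translation phase belonging to (1.4).

The highest component of $\Psi_a$ is an exponential $V_a$ of weight $\lambda_a$. The other components are repeated $x$-commutators of $V_a$ with the screening charges $Q_j=\int d\beta\,X_j(\beta)$, where $X_j$ is an exponential of weight $-\alpha_j$. Koyama writes out $a=1$ and $a=N-1$. His argument uses only the action of the Drinfeld generators on the extremal vector, so it applies to every rank.

By Wick's theorem, the trace of a product of exponentials contains one factor for each pair. Up to a constant, this factor becomes

$$\exp\int_0^\infty\frac{dt}{t}\,\kappa(t)\,\frac{1-\cosh[t(1+i\theta/\pi)]}{\sinh t}\tag{2.1}$$

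for $x\to1$, continued analytically where necessary. Here $\theta$ is the left rapidity minus the right one, and the integral is the limit of the mode sum over $t=Nk\ln(1/x)$. Put $\tau=t/N$ and

$$c_{ab}=c_{ba}=\frac{\sinh(a\tau)\sinh[(N-b)\tau]}{\sinh\tau\,\sinh t}\qquad(a\le b).$$

The boson commutators give the following kernels.

| pair | $V_aV_b$ | $U_bV_a$ | $V_jX_j$, $X_jX_{j\pm1}$ | $X_jX_j$ |
|---|---|---|---|---|
| $\kappa(t)$ | $e^\tau c_{ab}$ | $-c_{ab}$ | $-e^\tau$ | $1+e^{2\tau}$ |

The only other operator that contracts with $X_j$ is $U_j$. The zero modes supply signs and a Gaussian sum over the root lattice. By Poisson summation, the rapidity dependence of that sum disappears as $x\to1$.

**(c) Exchange relation** [12]. Remove the $V_aV_{N-a}$ pair factor from $\Psi_a(\theta_1)\Psi_{N-a}(\theta_2)$ and from the product in reverse order. The two remainders are related by the $R$ matrix, normalized to one on the highest vector. For $x\to1$ its eigenvalue on the adjoint component is $\pm\rho(\theta)$, with

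$$\rho(\theta)=\prod_{m=1}^{a-1}\frac{u+(N-2m)\eta}{u-(N-2m)\eta},\qquad u=\frac{\theta}{2\pi i},\qquad\eta=\frac1{2N}.\tag{2.2}$$

## III. Exact transition rates

Normalize the soliton states to delta functions of rapidity, and identify $\Lambda^{N-a}$ with the dual of $\Lambda^a$. The adjoint occurs once in $\Lambda^a\otimes\Lambda^{N-a}$, so

$$\langle0|T_0^A|\theta_1,i;\theta_2,j\rangle=(t_a^A)_{ji}\,f_a(\theta_1,\theta_2),\tag{3.1}$$

where $t_a^A$ represents $T^A$ on $\Lambda^a$. It is therefore enough to calculate one nonzero component.

### A. Separation of the lattice factors

We choose the operator $E_{N1}$ and soliton flavors $\{1,\dots,a\}$ and $\{1,a+1,\dots,N-1\}$. The first component is $V_a$. The second is reached from $V_{N-a}$ by charges $Q_j$ with $2\le j\le N-2$, and none of these contracts with $U_1$ or $U_{N-1}$.

The two $UV_a$ factors combine by means of

$$\sinh s\,\cosh(t+z)+\sinh(t-s)\cosh z=\sinh t\,\cosh(s+z),$$

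with $s=a\tau$ and $z=it\theta_1/\pi$. Since

$$\int_0^\infty\frac{\cosh bt-1}{t\sinh t}\,dt=-\ln\cos\frac{\pi b}2,$$

their product is proportional to $1/\cosh[(\theta_1-i\gamma_a)/2]$. The second soliton is treated in the same way. Hence

$$f_a=\mathcal N\,\frac{Z_a(\theta)\,J_a(\theta)}{\cosh\frac12(\theta_1-i\gamma)\,\cosh\frac12(\theta_2-i\pi+i\gamma)},\tag{3.2}$$

where $\mathcal N$ is a constant and

$$Z_a(\theta)=\exp\int_0^\infty\frac{dt}{t}\,\frac{e^\tau\sinh^2(a\tau)}{\sinh\tau\,\sinh^2t}\,(1-\cosh2yt)\tag{3.3}$$

is the $V_aV_{N-a}$ factor. The function $J_a$ is an $(a-1)(N-a-1)$-fold screening integral and depends only on $\theta=\theta_1-\theta_2$. In particular, $J_1=1$.

### B. The screening integral

By (2.1), the integrand of $J_a$ consists of a factor

$$W(\theta)=\Gamma(u-\eta)\Gamma(1-u-\eta)$$

for each pair $V_jX_j$ or $X_jX_{j\pm1}$, and a factor

$$[\Gamma(u)\Gamma(1-u)\Gamma(u-2\eta)\Gamma(1-u-2\eta)]^{-1}$$

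for each pair $X_jX_j$. The contours separate the two series of poles of each $W$.

We determine $J_a$ from a difference equation, as Koyama [13] did for the one-point function. The parameter $\eta$ is the ratio of $\ln x$ to the logarithm of the trace weight $x^{2N}$. The exchange relation is an operator identity that holds for any trace weight. We may therefore treat $\eta$ as a free parameter, and $J_a$ is meromorphic in it.

Take $\eta<0$ first. All contours can then be placed on the real axis, and $J_a$ is holomorphic near the closed strip $0\le\mathrm{Im}\,\theta\le2\pi$.

*Difference equation.* By cyclicity, the trace of a commutator with $Q_j$, $2\le j\le N-2$, vanishes in the limit. The trace thus selects the singlet of the SU($N-2$) acting on flavors $2,\dots,N-1$. Among the vectors of weight $\lambda_1+\lambda_{N-1}$ in $\Lambda^a\otimes\Lambda^{N-a}$, this singlet is the highest vector of the adjoint. Reversing the order of the two solitons therefore produces the scalar factor (2.2).

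Since $W(\theta+2\pi i)=W(-\theta)$, the shift $\theta_1\to\theta_1+2\pi i$ also moves $V_a$ from the left end to the right end. Consequently

$$J_a(\theta)=\pm\rho(\theta)\,J_a(\theta+2\pi i).\tag{3.4}$$

*Growth.* Project the weights of all operators $V$ and $X$ onto SU($N-2$) and call them $\mu_i$. They sum to zero. Let $\xi_i$ be the real parts of the rapidities. By Stirling's formula, each pair factor is bounded by $\exp(\frac12\mu_i\cdot\mu_j|\xi_i-\xi_j|)$ times a polynomial in the distance. If $\mu(\xi)$ denotes the total weight to the left of $\xi$, then

$$\frac12\sum_{i<j}\mu_i\cdot\mu_j\,|\xi_i-\xi_j|=-\frac12\int d\xi\,|\mu(\xi)|^2.\tag{3.5}$$

Similar power counting is used for the cluster property in Ref. [14].

The two operators $V$ carry conjugate fundamental weights $\mu_1,\mu_2$, with

$$|\mu_1|^2=\frac{(a-1)(N-a-1)}{N-2},\qquad\mu_1\cdot\mu_2=\frac{(a-1)^2}{N-2}.$$

Between these two operators, $\mu(\xi)$ differs from $\pm\mu_1$ by a vector of the root lattice. A fundamental weight is shortest in its class, so $|\mu(\xi)|^2\ge|\mu_1|^2$ there. Outside this interval, up to the outermost screening operator, $\mu(\xi)$ is a nonzero vector of the root lattice. The integrals therefore converge exponentially.

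The $VV$ pair is absent from $J_a$ and must be subtracted from (3.5). Since $|\mu_1|^2+\mu_1\cdot\mu_2=a-1$, we obtain, for some $n$ and throughout the strip,

$$|J_a(\theta)|\le\mathrm{const}\,(1+|\theta|)^n\,e^{-(a-1)|\mathrm{Re}\,\theta|/2}.\tag{3.6}$$

*Solution.* The function

$$J_a^0(\theta)=\prod_{m=1}^{a-1}\Gamma\big(u-(N-2m)\eta\big)\,\Gamma\big(1-u-(N-2m)\eta\big)\tag{3.7}$$

satisfies (3.4) up to sign. It has no zeros or poles in the strip and decays at exactly the exponential rate (3.6). The ratio $J_a/J_a^0$ is therefore entire, $4\pi i$-periodic and polynomially bounded. Its Laurent series in $e^{\theta/2}$ can contain only the constant term.

The proportionality $J_a\propto J_a^0$ continues analytically to $\eta=1/2N$. Absorbing the constant into $\mathcal N$, we find

$$J_a(\theta)=\prod_{m=1}^{a-1}\frac{\Gamma(m/N+y)\,\Gamma(m/N-y)}{\Gamma(m/N)^2}.\tag{3.8}$$

For $a=2$ this can be confirmed by direct integration. The screening operators form a simple chain with $N-2$ links. Including the zero-mode sign, each commutator produces $W(\theta)+W(-\theta)=-2\eta\,\Gamma(u-\eta)\Gamma(-u-\eta)$. Barnes' first lemma, applied $N-3$ times, then gives (3.7).

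### C. Closed form and normalization

To evaluate (3.3), we use

$$\frac{2e^\tau\sinh^2(a\tau)}{\sinh\tau}=\sum_{m=1}^ae^{2m\tau}-\sum_{m=0}^{a-1}e^{-2m\tau},\qquad\frac1{\sinh^2t}=4\sum_{k\ge1}ke^{-2kt},$$

and $\int_0^\infty e^{-2bt}(1-\cosh2yt)\,dt/t=\frac12\ln(1-y^2/b^2)$. This gives

$$Z_a=\prod_{k\ge1}\prod_{m=1}^a\left[\frac{1-y^2/(k-m/N)^2}{1-y^2/(k+(m-1)/N)^2}\right]^k=\prod_{m=1}^a\frac{B(1-m/N)}{B(1+(m-1)/N)}.\tag{3.9}$$

The last step uses the Weierstrass product for $G$, whose convergence factors cancel in the ratio. Since $B(1+s)=B(s)\,\Gamma(s+y)\Gamma(s-y)/\Gamma(s)^2$, the product $Z_aJ_a$ is the function $F_a$ of (1.9). Note that $F_a(i\pi)=1$.

We fix $\mathcal N$ by the charge of the soliton, as is customary for currents in field theory [15]. The operator $\sum_lT_l^A$ acts on one soliton as $t_a^A$. The sum over $l$ produces $2\pi$ times a delta function of momentum, so the diagonal element of $T_0^A$ must be $t_a^A\,p'/2\pi$. For Cartan generators this holds already in the gapped chain, after averaging over its ground states.

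By crossing, the same element is $t_a^Af_a(\theta_1,\theta_1-i\pi)$ up to a phase. Equation (3.2) gives

$$|f_a(\theta_1,\theta_1-i\pi)|=\frac{2|\mathcal N|}{\cosh\theta_1+\cos\gamma}.$$

This has the rapidity dependence required by (1.4), and it fixes $|\mathcal N|=\sin\gamma/4\pi$. For real rapidities we obtain

$$|f_a|^2=\frac{p_1'p_2'}{4\pi^2}\,|F_a(\theta)|^2.\tag{3.10}$$

The sum over flavors gives $\mathrm{tr}(t_a^A)^2=\frac12\binom{N-2}{a-1}$. Identical solitons, $2a=N$, require a further factor $1/2$. Inserting the two-soliton states in (1.2) thus yields

$$S_a(q,\omega)=d_a\int dp_1dp_2\,|F_a(\theta)|^2\,\delta(q-p_1-p_2)\,\delta\big(\omega-\varepsilon_a(p_1)-\varepsilon_{N-a}(p_2)\big).\tag{3.11}$$

By (1.5) the Jacobian is $\Omega|\cos\varphi|=\sqrt{\Omega^2-\omega^2}$. This establishes (1.7)–(1.9).

For $N=2$ the two branches are equal, $d_1=1/4$, and $|F_1|^2$ is the function $e^{-I}$ of Refs. [2,4]. Their result is recovered together with its prefactor $1/2$. For general $N$, $F_1$ coincides with the function in the fundamental two-particle current form factor of the relativistic SU($N$) Thirring model [16,17].

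## IV. Singularities at $\omega_\pm(q)$ and $\Omega(q)$

By reflection symmetry we may take $0<q\le\pi$. The angle $\varphi$ then runs from $|q/2-\gamma|$ to $q/2+\gamma$. At its endpoints one soliton has zero energy and $|\theta|\to\infty$. These thresholds lie at

$$\omega_\pm(q)=\Omega(q)\,|\sin(q/2\pm\gamma)|.\tag{4.1}$$

The lower boundary of the continuum is $\omega_-$. For $q<\pi-2\gamma$ the upper boundary is $\omega_+$. For larger $q$ the upper boundary is $\Omega$, and the second branch begins at $\omega_+$.

Put $y=iY$ and $b=s-1$. The asymptotic series of $G$ gives

$$B(s)\simeq\frac{(2\pi)^b\,Y^{b^2}e^{-\pi bY}}{G(s)^2}\times(\text{a factor independent of }s).$$

The last factor cancels in (1.9). Summing $b$ and $b^2$ over the numerator and denominator, we find

$$|F_a(\theta)|^2\simeq A_a\Big(\frac{|\theta|}{2\pi}\Big)^{\sigma_a}e^{(1-\Delta_a)|\theta|}\qquad(|\theta|\to\infty),\tag{4.2}$$

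$$\Delta_a=\frac{a(N-a)}N,\qquad\sigma_a=2-\frac{2(N+1)}N\Delta_a,\qquad A_a=(2\pi)^{2\Delta_a-2}\left[\frac{\prod_{m=1}^{a-1}G(m/N)}{\prod_{m=1}^aG(1-m/N)}\right]^4.\tag{4.3}$$

Let $\delta=|\omega-\omega_\pm(q)|$, and exclude the points $q=2\gamma$ and $q=\pi-2\gamma$. Expanding (1.6) gives $e^{|\theta|}\simeq4v\sin^2(q/2)\,|\cot(q/2\pm\gamma)|/\delta$. The branch that ends at $\omega_\pm$ therefore contributes

$$S_a\simeq\frac{d_aA_a}{\Omega\,|\cos(q/2\pm\gamma)|}\left[\frac{\delta\,|\tan(q/2\pm\gamma)|}{4v\sin^2(q/2)}\right]^{\Delta_a-1}\left[\frac1{2\pi}\ln\frac1\delta\right]^{\sigma_a}.\tag{4.4}$$

Where $\omega_+=\omega_-$, the two contributions add. The continuum $a=1$ diverges as $\delta^{-1/N}[\ln(1/\delta)]^{2/N^2}$. For $a\ge2$ the expression (4.4) tends to zero, though only as $[\ln(1/\delta)]^{-1/2}$ when $N=4$.

Near the soft mode, $q=2\gamma+k$, Eq. (1.6) gives instead $e^{-|\theta|}\simeq(\omega^2-v^2k^2)/(4v\sin\gamma)^2$. For $\omega>v|k|$,

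$$S_a\simeq\binom{N-2}{a-1}\frac{A_a}{4v}\left[\frac{\omega^2-v^2k^2}{(4v\sin\gamma)^2}\right]^{\Delta_a-1}\left[\frac1{2\pi}\ln\frac1{\omega^2-v^2k^2}\right]^{\sigma_a}.\tag{4.5}$$

This result can be tested against field theory, which played no part in the derivation. The number $\Delta_a$ is the dimension of the rank-$a$ primary field of the SU($N$)$_1$ Wess–Zumino–Witten model [18]. The marginal current interaction multiplies its correlation function by $(\ln r)^\sigma$, with $\sigma=(4/N)\,\mathbf T_L\cdot\mathbf T_R$ [19]. In the adjoint channel the Casimir operators give $2\,\mathbf T_L\cdot\mathbf T_R=N-(N+1)\Delta_a$. Thus $\sigma=\sigma_a$ for every $N$ and $a$. At $N=2$ the amplitude also agrees with Ref. [4], whose constant $C=0.72221$ equals $A_1^2/2=[8\pi^2G(1/2)^8]^{-1}$.

On the boundary $\Omega(q)$, present for $|q-\pi|<2\gamma$, the two solitons have equal velocities. Their rapidity difference $\theta_0$ satisfies $|\tanh(\theta_0/2)|=\cot\gamma\,|\cot(q/2)|$. The zeros of $G$ lie at the nonpositive integers, so $F_a$ has no real zero if $2a<N$. In that case

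$$S_a(q,\omega)\simeq d_a|F_a(\theta_0)|^2\sqrt{\frac{2}{\Omega\,(\Omega-\omega)}}.\tag{4.6}$$

If $2a=N$, then $\theta_0=0$ and the factor $B(1/2)$ has a simple zero there. This gives

$$S_a(q,\omega)\simeq8d_a|F_a'(0)|^2\,\frac{\sqrt{\Omega^2-\omega^2}}{\Omega^2\sin^2(q/2)}.\tag{4.7}$$

The square-root cusp of the $S=1/2$ chain thus occurs only for identical solitons. Bhaseen and Tselvik [17] found a similar contrast between $N=2$ and $N>2$ at the mass threshold of the Thirring model.

All omitted states have nonnegative weight. Hence (4.6) is also a lower bound on the full $S(q,\omega)$, which must diverge at $\omega=2v\sin(q/2)/\sin(\pi/N)$ for $|q-\pi|<2\pi/N$ and every $N\ge3$.

## V. Spin autocorrelation function

The contribution of continuum $a$ to the local spectrum is

$$\Phi_a(\omega)=\int_0^{2\pi}\frac{dq}{2\pi}\,S_a=\frac{d_a}{2\pi}\int dp_1dp_2\,|F_a(\theta)|^2\,\delta(\omega-\varepsilon_a-\varepsilon_{N-a}).\tag{5.1}$$

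At small $\omega$ only the four corners of the momentum rectangle contribute. The two with $q\to0,2\pi$ give $O(\omega)$. In the other two, $e^{|\theta|}\simeq4v^2\sin^2\gamma/(\varepsilon_a\varepsilon_{N-a})$, and (4.2) leads to a beta integral. The term $a=1$ dominates:

$$\Phi_1(\omega)\simeq\frac{d_1A_1}{\pi v^2}\Big(2v\sin\frac\pi N\Big)^{2/N}\frac{\Gamma(1-1/N)^2}{\Gamma(2-2/N)}\;\omega^{1-2/N}\Big[\frac1\pi\ln\frac1\omega\Big]^{2/N^2}.\tag{5.2}$$

It diverges for $N=2$ and vanishes for $N\ge3$.

At the top of the band, $\omega=2v/\sin\gamma$, the energy has a quadratic maximum with $\theta=0$. There $\Phi_a$ ends in a step of height $d_a|F_a(0)|^2\sin\gamma/v$. For $2a=N$ the step is absent and $\Phi_a$ vanishes linearly.

## VI. Sum rules

The first frequency moment follows from the usual double commutator [20] and $\sum_A[T^A,[T^A,T^B]]=NT^B$:

$$K_1(q)=\int_0^\infty\frac{d\omega}{2\pi}\,\omega S(q,\omega)=\frac{\nu_N}{2N}(1-\cos q),\qquad\nu_N=\frac{N(1-N\langle P\rangle)}{N^2-1}.\tag{6.1}$$

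Here $\langle P\rangle=1-\frac2N[\psi(1)-\psi(1/N)]$ is Sutherland's ground-state value [1], and $\psi$ is the digamma function.

To find the two-soliton share, we integrate over a common shift of the rapidities, as was done for $N=2$ in Ref. [8]. By (1.6),

$$dp_1dp_2=\frac{\sin^2(q/2)}{\cosh^2(\theta/2)}\,d\theta\,d\theta_2.$$

At fixed $\theta$, the total momentum rises once from $0$ to $2\pi$, with $\partial q/\partial\theta_2=\omega/v$. Equation (3.11) therefore gives

$$\frac{K_1^{(a)}(q)}{K_1(q)}=\frac{w_a}{\nu_N},\qquad w_a=d_a\int_0^\infty d\theta\,\frac{|F_a(\theta)|^2}{\cosh^2(\theta/2)}.\tag{6.2}$$

The share of each continuum is independent of $q$.

The total intensity is $I_T=\langle(T_l^A)^2\rangle=1/2N$. Continuum $a$ contributes $I_T^{(a)}=(d_a/4\pi^2)\int dp_1dp_2\,|F_a|^2$. At fixed $\theta$, the integral $g_a(\theta)=\int d\theta_2\,p_1'p_2'$ is minus the sum of the residues of $\theta_2\,p_1'p_2'$ in the strip $0<\mathrm{Im}\,\theta_2<2\pi$. This yields

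$$\frac{I_T^{(a)}}{I_T}=\frac{Nd_a}{\pi^2}\int_0^\infty d\theta\,|F_a|^2g_a,\qquad g_a=2\sin\gamma\,\frac{(\pi-2\gamma)\cos\gamma+\theta\tanh(\theta/2)\sin\gamma}{\cosh\theta+\cos2\gamma}.\tag{6.3}$$

At $N=2$, Eqs. (6.2) and (6.3) are the integrals evaluated in Ref. [4] as 71.30% and 72.89%.

For $N=3$ they can be estimated by hand. The product (3.9) gives $|F_1|^2\approx0.260,\ 0.471,\ 1.01,\ 1.76,\ 2.76,\ 4.10,\ 5.97$ at $\theta=0,1,\dots,6$. For larger $\theta$ we use (4.2) with $A_1\approx0.806$. The trapezoidal rule then gives $w_1\approx0.84$. With $\nu_3\approx1.166$, both the first-moment share and the intensity share come to about 72%.

For large $N$ the integrals can be done analytically. Expanding (1.9) gives $\ln F_1=(\pi y\cot\pi y-1)/N+O(N^{-2})$. With $h(\theta)=\theta\tanh(\theta/2)-2$, we have

$$|F_1|^2=1+\frac hN+O(N^{-2}),\qquad g_1=\frac{\pi^2}{N\cosh^2(\theta/2)}\Big[1+\frac hN+O(N^{-2})\Big].$$

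The mean of $h$ with weight $\cosh^{-2}(\theta/2)$ is $-1$, and $\nu_N=1+1/N+O(N^{-2})$. Hence

$$\frac{K_1^{(1)}(q)}{K_1(q)}=1-\frac2N+O(N^{-2}),\qquad\frac{I_T^{(1)}}{I_T}=1-\frac2N+O(N^{-2}).\tag{6.4}$$

The fundamental continuum alone exhausts both sum rules as $N\to\infty$. Neither sum rule was used in Sec. III, so this is an independent check of the normalization of (1.8).
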